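\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\newtheorem*{mainteor}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\newtheorem{eje}[teor]{Example}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathcal B}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\p{\mathfrak p}
\def\e{\varepsilon}
\def\d{\partial}
\def\yy{\mathbf y}
\def\YY{\mathbf Y}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Borel-Laplace methods for an analytic germ]{Borel-Laplace methods and summability with respect to an arbitrary analytic germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $k$-summability with respect to any analytic germ $P$ is characterized by Borel and Laplace transforms along the flow of a meromorphic vector field $X$ with $X(P)=P$. The proof rests on the fact that this summability can be tested outside any analytic set of codimension two. We also determine for which germs and for which weights the known weighted transforms suffice. As an application we prove the summability of formal solutions of a family of nonlinear partial differential equations.
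\end{abstract}

\maketitle

\section{Introduction}

Summability in a monomial was developed in \cite{CDMS} for the study of doubly singular differential systems. Adapting integral transformations from \cite{BM,Balser05}, Carrillo and Mozo-Fern\'andez proved in \cite[Thm.~4.1]{CM} that a $1/k$-Gevrey series in $x_1^px_2^q$ is $k$-summable in this monomial if and only if it is Borel summable with weight $(s,1-s)$ for one, and then for all, $0<s<1$. Carrillo \cite{C} extended this to monomials in any number of variables and to real weights that may vanish. In another direction, Mozo-Fern\'andez and Sch\"afke \cite{MS} defined $k$-summability with respect to an arbitrary analytic germ $P$ (see also \cite{CMS}), and related it to one variable by means of division and blow-ups. The introduction of \cite{C} points out that integral transformations are missing in this generality, and asks whether the Borel-Laplace analysis can be extended to it. We answer this question for all germs.

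We replace the weights by a meromorphic vector field $X$ with $X(P)=P$. If $u^Xx$ denotes its flow at time $\log u$, the transforms are
$$\B_X f(x,u)=\frac1{2\pi i}\int_\gamma f\big((u\zeta^{-1/k})^Xx\big)e^\zeta\frac{d\zeta}{\zeta},\qquad \LL\varphi(x)=\int_0^{e^{i\omega}\infty}\varphi(x,u)e^{-u^k}du^k,$$
where $\gamma$ is a Hankel path. Roughly, $X$ is \emph{admissible} if the orbits needed in the first integral stay near the origin when $x$ is close to a generic point of $\{P=0\}$. Every germ has admissible fields: one is $(P/\d_{x_d}P)\,\d_{x_d}$, in generic linear coordinates. Our main result is the following (precise definitions are given in the text).

\begin{mainteor}
Let $\hat f=\sum f_nP^n$, where the $f_n$ are holomorphic on a common neighborhood of the origin. The following are equivalent:
\begin{enumerate}
\item $\hat f$ is $P$-$k$-summable in direction $\theta$.
\item For some admissible $X$, $\hat f$ is $k$-$X$-Borel summable in direction $\theta$.
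\item For every admissible $X$, $\hat f$ is $k$-$X$-Borel summable in direction $\theta$.
\end{enumerate}
All these methods give the same sum.
\end{mainteor}

No Gevrey estimate is assumed. The main new ingredient is an extension theorem of Hartogs type (Theorem \ref{hartogs}): a series as above is summable at the origin as soon as it is summable at the nearby points of $\{P=0\}$ outside an analytic set of codimension two in $\C^d$.

For linear diagonal fields we obtain a criterion in the form of \cite{CM,C}, valid for all quasi-homogeneous germs and all complex weights with non-negative real part (Corollary \ref{weights}). This is sharp in two ways. First, a holomorphic field with $X(0)=0$ gives the right method at the origin exactly when the origin is Lyapunov stable for $-X$ (Proposition \ref{necessary}). Thus the full range of weights in \cite[Thm.~4.1]{CM} is the strip $0\le\re s\le1$. Second, the weighted transforms of \cite{CM,C} describe $P$-$k$-summability only when $P$ is quasi-homogeneous up to a unit (Proposition \ref{nogo}).

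We apply these results to the systems
$$P^k\,X(\yy)=F(x,\yy),$$
which were treated for monomials and real weights in \cite{CDMS,CM,C}.

The paper is organized as follows. Section \ref{sec:sum} recalls summability with respect to a germ and proves the extension theorem. The transforms are studied in Section \ref{sec:BL}. Section \ref{sec:methods} contains the main theorem and the sharpness statements, and Section \ref{sec:pde} the application. Some remaining questions are collected in Section \ref{sec:further}.

\section{Summability}\label{sec:sum}

We fix a complex Banach space $E$, an integer $d\ge2$, a number $k>0$, a direction $\theta$, and $P\in\C\{x_1,\dots,x_d\}\setminus\{0\}$ with $P(0)=0$. We put $Z=\{P=0\}$ and $\Gamma_n=\Gamma(1+n/k)$. The spaces of holomorphic and of bounded holomorphic maps $U\to E$ are $\OO(U,E)$ and $\OO_b(U,E)$. We write $D_r$ for the disc of radius $r$ centered at $0$, and $S(\theta,a,r)$ for the sector of bisecting direction $\theta$, opening $a$ and radius $r$, omitting $r$ if it is infinite. The letters $C,A$ denote positive constants that may change from line to line. They never depend on the indices $n,N$ or on the variables.

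Recall that $\sum a_nt^n\in E[[t]]$ is $k$-summable in direction $\theta$ if there is a holomorphic map $F$ on some $S(\theta,\pi/k+2\e,r)$ with $\|F(t)-\sum_{n<N}a_nt^n\|\le CA^N\Gamma_N|t|^N$ for all $N\ge0$. By Watson's lemma $F$ is unique, see \cite{Balser}.

Let $\p\in Z$. A series $\hat f\in E[[x-\p]]$ is \emph{$P$-asymptotic} if it has a representation $\hat f=\sum f_nP^n$ with all $f_n\in\OO_b(U,E)$, for one neighborhood $U$ of $\p$. We write $f^{[N]}=\sum_{n<N}f_nP^n$. The representation is \emph{Gevrey} if $\|f_n\|\le CA^n\Gamma_n$ on $U$, and $\hat f$ is \emph{$1/k$-Gevrey in $P$} if it has such a representation.

\begin{defi}[\cite{MS}]\label{def:sum}
The series $\hat f$ is \emph{$P$-$k$-summable in direction $\theta$} if it has a Gevrey representation on some $U$, and there are $\e>0$ and a holomorphic map $f$, its \emph{sum}, on
$$\Pi(U,\e)=\{x\in U : P(x)\ne0,\ |\arg P(x)-\theta|<\tfrac{\pi}{2k}+\e\}$$
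such that
\begin{equation}\label{asym}
\|f-f^{[N]}\|\le CA^N\Gamma_N|P|^N\quad\text{on }\Pi(U,\e),\text{ for all }N\ge0.
\end{equation}
If the opening exceeds $2\pi$, the points of $\Pi(U,\e)$ carry a determination of $\arg P$.
\end{defi}

For monomials this is the notion used in \cite{CDMS,CM,C}.

Choose affine coordinates $(x',z)\in\C^{d-1}\times\C$ centered at $\p$ such that $P(0,z)$ vanishes at $z=0$ to a finite order $m$. We call a polydisc $W=W'\times D_\rho$ centered at $\p$ \emph{adapted} if $P$ is holomorphic near $\overline W$, $P(0,z)$ has no other zero in $\overline{D_\rho}$, and $|P|>2\eta_0$ on $\overline{W'}\times\d D_\rho$ for some $\eta_0>0$. There are arbitrarily small adapted polydiscs. For $x'\in\overline{W'}$ and $|t|\le\eta_0$, the function $P(x',\cdot)-t$ has $m$ zeros in $D_\rho$. Let $Q(x',z,t)$ be the monic polynomial in $z$ with these zeros. By Weierstrass preparation $Q$ is holomorphic, and $(P-t)/Q$ is holomorphic and without zeros near $\overline W\times\overline{D_{\eta_0}}$.

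\begin{lema}\label{division}
Let $W$ be adapted at $\p$. If the Taylor series at $\p$ of $g\in\OO(W,E)$ is divisible by $P^N$, then $g/P^N$ is holomorphic on $W$.
\end{lema}

\begin{proof}
Weierstrass division on $W$ gives $g=Q(x',z,0)^Nh+r$, where $r$ is a polynomial in $z$ of degree less than $mN$. Formal division is unique, so the Taylor series of $r$ at $\p$ vanishes. Hence $r=0$.
\end{proof}

In \cite{MS} the definitions are phrased in terms of the sequence $(f^{[N]})$. The two versions agree, by the lemma and the maximum principle in $z$.

If $\hat f=\sum f_nP^n$ is $P$-asymptotic at the origin, the same expression defines a series $\hat f_\p\in E[[x-\p]]$ at each $\p\in Z$ near the origin. By Lemma \ref{division}, the $N$th partial sums of two representations of $\hat f$ are congruent modulo $P^N$ on a fixed polydisc. So they define the same $\hat f_\p$ there.

We need an operator that treats $P$ as an independent variable. Such operators appear in \cite{CDMS} and, through monomialization, in \cite[Thm.~4.7]{MS}. The following elementary variant is local in $x'$, which is essential for us. Let $W$ be adapted, let $Y\subset W'$ be open, and let $V$ be a disc or a sector centered at $0$, of radius at most $\eta_0$. Put $W(Y,V)=\{x\in Y\times D_\rho: P(x)\in V\}$. For $g\in\OO(W(Y,V),E)$, $x'\in Y$ and $t\in V$, let $Tg(x',z,t)$ be the polynomial in $z$ of degree less than $m$ that interpolates $g(x',\cdot)$, with multiplicities, at the zeros of $Q(x',\cdot,t)$.

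\begin{lema}\label{T}
The map $Tg$ is holomorphic on $Y\times D_\rho\times V$, and also in any parameters on which $g$ depends holomorphically. It satisfies $Tg(x,P(x))=g(x)$ and $T(Pg)=t\,Tg$. If the closed disc of center $t$ and radius $\delta$ lies in $V$, then
\begin{equation}\label{Tbound}
\|Tg(x',z,t)\|\le C\delta^{-2}\sup\{\|g(x',w)\| : w\in D_\rho,\ |P(x',w)-t|\le\delta\},
\end{equation}
where $C$ depends only on $P$ and $W$.
\end{lema}

\begin{proof}
The first identity holds because $z$ is an interpolation node when $t=P(x',z)$. The second holds because $Q$ divides $P-t$. Holomorphy follows from Hermite's formula
$$Tg(x',z,t)=\frac1{2\pi i}\oint g(x',w)H(w)\,dw,\qquad H(w)=\frac{Q(x',w,t)-Q(x',z,t)}{(w-z)\,Q(x',w,t)},$$
the integral being taken over small circles around the nodes. Fix a smooth function $\chi$ with compact support in $D_1$ and equal to $1$ on $D_{1/2}$. Then $\chi_\delta(w)=\chi((P(x',w)-t)/\delta)$ has compact support in $D_\rho$ and equals $1$ near the nodes. By Stokes' formula, $Tg$ is the area integral over $D_\rho$ of $-\pi^{-1}gH\,\d\chi_\delta/\d\bar w$. Where this integrand is not zero we have $\delta/2\le|P-t|\le\delta$. Hence $|H|\le C/\delta$ there, and also $|\d\chi_\delta/\d\bar w|\le C/\delta$. This gives \eqref{Tbound}.
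\end{proof}

We say that a property holds \emph{at generic points of $Z$} if it holds on $(Z\cap U)\setminus\Sigma$, for some neighborhood $U$ of the origin and some analytic set $\Sigma\subset U$ of dimension at most $d-2$.

\begin{teor}\label{hartogs}
A $P$-asymptotic series $\hat f\in E[[x]]$ is $P$-$k$-summable in direction $\theta$ if and only if $\hat f_\p$ is $P$-$k$-summable in direction $\theta$ at generic points $\p$ of $Z$. No uniformity in $\p$ is required.
\end{teor}

\begin{proof}
Necessity is clear. For the converse, take a polydisc $W$ adapted at the origin, so small that the $f_n$ are defined on $W$ and $\hat f_\p$ is summable for all $\p\in(Z\cap W)\setminus\Sigma$. Since $Tf^{[N+1]}-Tf^{[N]}=t^NTf_N$, there are $a_n\in\OO(W,E)$ with
$$Tf^{[N]}\equiv\sum_{n<N}a_n(x)t^n \pmod{t^N}\quad\text{for all }N.$$
Setting $t=P(x)$ shows that $\hat f=\sum a_nP^n$.

\emph{Step 1. Summability near one value of $x'$.} Let $x_0'\in W'$, and suppose that $\hat f_\p$ is summable at each of the finitely many points $\p_i$ of $Z\cap(\{x_0'\}\times D_\rho)$. We claim that there are a neighborhood $Y$ of $x_0'$, a sector $V$ bisected by $\theta$ of opening greater than $\pi/k$, and a holomorphic map $F$ such that
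\begin{equation}\label{Fasym}
\|a_n\|\le CA^n\Gamma_n,\qquad\Big\|F(x,t)-\sum_{n<N}a_n(x)t^n\Big\|\le CA^N\Gamma_N|t|^N
\end{equation}
on $Y\times D_\rho\times V$.

Choose disjoint polydiscs $W_i\subset W$, adapted at the $\p_i$, on which Definition \ref{def:sum} holds for $\hat f_{\p_i}$, with common constants. By compactness, $W(Y,D_\eta)\subset\bigcup W_i$ if $Y$ and $\eta$ are small. The data on the different $W_i$ therefore define maps $g_n$ on $W(Y,D_\eta)$ and $g$ on $W(Y,S(\theta,\pi/k+2\e,\eta))$, with
$$\|g_n\|\le CA^n\Gamma_n,\qquad \|g-g^{[N]}\|\le CA^N\Gamma_N|P|^N.$$
By Lemma \ref{division}, $(g^{[N]}-f^{[N]})/P^N$ is holomorphic. So $Tg^{[N]}\equiv\sum_{n<N}a_nt^n$ modulo $t^N$. By \eqref{Tbound}, $\|Tg^{[N]}\|\le CA^N\Gamma_N$ for $|t|\le\eta/2$. Cauchy's inequalities now give the bound for the $a_n$, and
$$\Big\|Tg^{[N]}-\sum_{n<N}a_nt^n\Big\|\le CA^N\Gamma_N|t|^N\quad\text{for }|t|\le\eta/4.$$
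On $V=S(\theta,\pi/k+\e,\eta/4)$ we can apply \eqref{Tbound} with $\delta$ a small fixed multiple of $|t|$. This yields $\|Tg-Tg^{[N]}\|\le CA^N\Gamma_N|t|^{N-2}$. Use the last two inequalities with $N+2$ in place of $N$, together with the bounds for $a_N,a_{N+1}$ and with $\Gamma_{N+2}\le CA^N\Gamma_N$. The claim follows, with $F=Tg$.

\emph{Step 2. Filling in a torus.} The projection $Z\cap W\to W'$ is proper. By Remmert's theorem the image of $\Sigma\cap Z\cap W$ is analytic of dimension at most $d-2$. Near $0$ it thus lies in the zero set of a nonzero germ $h(x')$. Take $\ell_1,\dots,\ell_{d-1}>0$ linearly independent over $\mathbb Q$. For small $r>0$, one monomial of $h$ dominates the sum of all the others on the torus $\mathbb T=\{|x_j|=r^{\ell_j},\ j<d\}$. So $h$ has no zero on $\mathbb T$, and Step 1 applies at each point of $\mathbb T$.

Cover $\mathbb T$ by finitely many of the sets $Y$ and take a common sector $V$. By Watson's lemma the maps $F$ agree on the overlaps. For $|x_j|<r^{\ell_j}/2$, $j<d$, put
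\begin{equation}\label{cauchy}
\widetilde F(x',z,t)=\frac1{(2\pi i)^{d-1}}\int_{\mathbb T}\frac{F(v,z,t)\,dv_1\cdots dv_{d-1}}{(v_1-x_1)\cdots(v_{d-1}-x_{d-1})}.
\end{equation}
The $a_n$ are holomorphic on all of $W$, so this integral operator reproduces them. Hence \eqref{Fasym} holds for $\widetilde F$ and all $x$ near the origin. Therefore $\hat f=\sum a_nP^n$ is summable, with sum $\widetilde F(x,P(x))$.
\end{proof}

The use of a torus avoiding the exceptional set is borrowed from the classical theory of convergent Hartogs series. Step 1 with $x_0'=0$, together with Watson's lemma, also recovers the fact from \cite{MS} that the sum in Definition \ref{def:sum} is unique.

\section{Borel and Laplace transforms along a vector field}\label{sec:BL}

Let $X$ be a meromorphic vector field near the origin with $X(P)=P$. Where $X$ is holomorphic, its flow $u^Xx$ at time $\log u$ is defined for $u$ near $1$, and
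\begin{equation}\label{flow}
P(u^Xx)=uP(x).
\end{equation}
On the Riemann surface of the logarithm we consider
$$\Delta_R=\{0<|u|<R,\ |\arg u|<R\},\qquad \Lambda=\{|\arg u|<\pi/2k\}.$$
We always assume $R\ge R_0=\max\{4,2\pi/k\}$, and we put $M_R=(2/R)^k<1$.

\begin{defi}
Let $U$ be a neighborhood of the origin. A point $\p\in Z$ is \emph{$(U,R)$-good} if $X$ is holomorphic at $\p$ and the germ of $(x,u)\mapsto u^Xx$ at $(\p,1)$ extends to a holomorphic map $W\times\Delta_R\to U$, for some polydisc $W$ centered at $\p$. The field $X$ is \emph{admissible} if, for every $U$ and $R$, generic points of $Z$ are $(U,R)$-good.
\end{defi}

We keep the notation $u^Xx$ for the extension, which still satisfies \eqref{flow}. We call $\p$ \emph{stable} if $X$ is holomorphic at $\p$ and every neighborhood $U$ of $\p$ contains a neighborhood $W$ of $\p$ with $u^XW\subset U$ for all $0<u\le1$. This means that $\p$ is a Lyapunov stable equilibrium of $-X$. For instance, the origin is stable for $\sum\lambda_jx_j\d_{x_j}$ if and only if all $\re\lambda_j\ge0$.

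\begin{prop}\label{exist}
\begin{enumerate}
\item If the origin is stable, then it is $(U,R)$-good for all $U,R$, and $X$ is admissible.
\item If $L$ is a holomorphic vector field not tangent to any irreducible component of $Z$, then $X=(P/L(P))\,L$ is admissible. In particular, every germ $P$ has admissible fields.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\p\in U\cap Z$ be stable. Since $X(\p)=0$, on some neighborhood $U_1$ of $\p$ the flow is defined, with values in $U$, for all complex times of modulus at most $2R$. Choose $W$ with $u^XW\subset U_1$ for $0<u\le1$. By composition the flow is defined on $W$ for all times at distance less than $2R$ from $(-\infty,0]$. So $\p$ is $(U,R)$-good. Good points form an open subset of $Z$, and (1) follows.

In (2), at a generic point $\p$ the hypersurface $Z$ is smooth and $L$ is transversal to it. There are then local coordinates $(x',z)$ at $\p$ with $L(x')=0$ and $P=z^\mu$, $\mu\ge1$. In these coordinates $X=\mu^{-1}z\d_z$, so $\p$ is stable. Finally, $L=\d_{x_d}$ satisfies the hypothesis if $P(0,\dots,0,x_d)\not\equiv0$, because an invariant component would contain the $x_d$-axis.
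\end{proof}

\begin{defi}
Let $\p$ be $(U,R)$-good. For $(x,u)\in W\times\Lambda$, the \emph{$k$-Borel transform along $X$} of a map $g$ is
$$\B_Xg(x,u)=\frac1{2\pi i}\int_\gamma g\big((u\zeta^{-1/k})^Xx\big)\,e^\zeta\,\frac{d\zeta}\zeta.$$
Here $\gamma$ is the positively oriented Hankel path formed by an arc $|\zeta|=r_0$, $|\arg\zeta|\le\alpha$, and two radial half-lines, with $r_0\ge M_R|u|^k$ and $\pi/2<\alpha\le\pi$. The \emph{$k$-Laplace transform} of a map $\varphi(x,u)$ is
$$\LL\varphi(x)=\int_0^{e^{i\omega}\infty}\varphi(x,u)e^{-u^k}du^k,\qquad|\omega|<\pi/2k.$$
\end{defi}

Along $\gamma$ we have $u\zeta^{-1/k}\in\Delta_R$. So for $g\in\OO_b(U,E)$ the map $\B_Xg$ is holomorphic on $W\times\Lambda$ and independent of $r_0$ and $\alpha$. If $P=x_1^px_2^q$ and $X=\frac spx_1\d_{x_1}+\frac{1-s}qx_2\d_{x_2}$, then $\B_Xg(x,u)$ is the Borel transform of $P^kg$ in the sense of \cite{CM}, evaluated at $\xi=u^Xx$.

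We need two basic facts. First, if $\|g\|\le K|P|^n$ at the points where the integrand is evaluated, then
\begin{equation}\label{basic}
\|\B_Xg(x,u)\|\le CK\,\frac{e^{n/k}}{\Gamma_n}\,|uP(x)|^n\,e^{M_R|u|^k},
\end{equation}
with $C$ depending only on $\alpha$. Indeed, take $r_0=1+n/k+M_R|u|^k$. By \eqref{flow} the integral is bounded by $CK|uP(x)|^nr_0^{-n/k}e^{r_0}$, and $r_0^{n/k}\ge(1+n/k)^{n/k}\ge\Gamma_n$.

Second, with $\omega=0$,
\begin{equation}\label{inversion}
\LL\B_Xg=g\ \text{ on }W,\qquad g\in\OO_b(U,E).
\end{equation}
To see this take $\alpha=\pi$ and $r_0=M_Ru^k$, substitute $\zeta=u^k\sigma$, and put $G(\sigma)=g((\sigma^{-1/k})^Xx)$. On the new path $\re\sigma\le M_R<1$. Fubini's theorem gives $\LL\B_Xg(x)=\frac1{2\pi i}\int\frac{G(\sigma)\,d\sigma}{\sigma(1-\sigma)}$. Since $G$ is bounded for $|\sigma|\ge M_R$, $|\arg\sigma|\le\pi$, the residue theorem shows that this equals $G(1)=g(x)$.

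Now let $\hat f=\sum f_nP^n$ with $f_n\in\OO_b(U,E)$. By \eqref{flow}, $\B_X(f_nP^n)(\cdot,u)$ is divisible by $P^n$. We can therefore define the \emph{formal Borel transform at $\p$} by
$$\hat\B_X\hat f(\cdot,u)=\sum_{n\ge0}\B_X(f_nP^n)(\cdot,u)\in E[[x-\p]],\qquad u\in\Lambda.$$
By Lemma \ref{division}, two representations of $\hat f$ give the same result at the points that are good for a small enough $U$. The terms of degree less than $N$ of $\hat\B_X\hat f$ are those of $\B_Xf^{[N]}$. By \eqref{basic} and Cauchy's formula, $\LL$ commutes with taking Taylor coefficients of the latter map. So \eqref{inversion} gives
\begin{equation}\label{formalinv}
\hat\LL\hat\B_X\hat f=\hat f_\p,
\end{equation}
where $\hat\LL$ means that $\LL$, with $\omega=0$, is applied to each coefficient.

For $\delta>0$ and $0<\e<\min\{\pi,\pi/2k\}$, regard $S(\theta,2\e)$ as a subset of $\C$ and put
$$\Omega(W,\delta,\e)=\{(x,u)\in W\times\Lambda : uP(x)\in D_\delta\cup S(\theta,2\e)\}.$$
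This set and its part $\{|uP(x)|<\delta\}$ are connected, because they are preserved by $(x,u)\mapsto(x,cu)$ for $0<c\le1$ and contain all points with $|u|$ small.

\begin{prop}\label{borel}
Let $\hat f=\sum f_nP^n$ be a Gevrey representation on $U$, and let $\p$ be $(U,R)$-good. For small $\delta>0$ the following hold.
\begin{enumerate}
\item On $\{(x,u)\in W\times\Lambda:|uP(x)|<\delta\}$ there is a holomorphic map $\varphi$ with $\|\varphi\|\le Ce^{M_R|u|^k}$, such that $\varphi(\cdot,u)$ has Taylor series $\hat\B_X\hat f(\cdot,u)$ at $\p$ for every $u$.
\item If \eqref{asym} holds on $\Pi(U,2\e)$, then $\B_Xf$ continues $\varphi$ to $\Omega(W,\delta,\e)$, with a bound of the same form.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{basic}, $\|\B_X(f_nP^n)\|\le CA^n|uP|^ne^{M_R|u|^k}$. So (1) holds with $\varphi=\sum\B_X(f_nP^n)$ if $A\delta\le1/2$.

For (2) let $|\arg(uP(x))-\theta|<\e$ and take $\alpha=\pi/2+k\e$. By \eqref{flow} the integrand of $\B_Xf$ is evaluated on $\Pi(U,2\e)$. Thus $\B_Xf$ is holomorphic at these points $(x,u)$. By \eqref{asym} and \eqref{basic},
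$$\|\B_Xf-\B_Xf^{[N]}\|\le CA^N|uP(x)|^Ne^{M_R|u|^k}.$$
The case $N=0$ is the required bound. Letting $N\to\infty$ gives $\B_Xf=\varphi$ where $|uP(x)|<\delta$, after reducing $\delta$.
\end{proof}

The converse does not involve $X$. As in \cite[Sec.~4]{CM}, we bound the Taylor remainders on the whole domain before integrating.

\begin{prop}\label{laplace}
Let $W$ be a polydisc centered at $\p\in Z$. Let $\varphi$ be holomorphic on $\Omega(W,\delta,\e)$, with $\|\varphi\|\le Ce^{M|u|^k}$ and $M<\sin(k\e)$. If $\hat\varphi(\cdot,u)$ is the Taylor series of $\varphi(\cdot,u)$ at $\p$, then $\hat\LL\hat\varphi$ is $P$-$k$-summable in direction $\theta$, with sum $\LL\varphi$.
\end{prop}

\begin{proof}
We may assume that $W$ is adapted. Put $\eta=\min\{\delta,\eta_0\}/(1+|u|)$. Then $\varphi(\cdot,u)$ is holomorphic on $W(W',D_\eta)$, and we expand
$$T(\varphi(\cdot,u))(x,t)=\sum_{n\ge0}\varphi_n(x,u)t^n,\qquad|t|<\eta.$$
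The $\varphi_n$ are holomorphic on $W\times\Lambda$, and $\varphi=\sum\varphi_nP^n$ where $|P|<\eta$. By \eqref{Tbound} and Cauchy's inequalities on $|t|=\eta/2$,
\begin{equation}\label{phin}
\|\varphi_n(x,u)\|\le C(1+|u|)^2(2/\eta)^ne^{M|u|^k}.
\end{equation}
Put $b=4|P(x)|/\eta$. If $b\le1$, we estimate the tail of $\sum\varphi_nP^n$ using $\sum_{n\ge N}(b/2)^n\le2b^N$. If $b>1$, we estimate $\varphi$ and the first $N$ terms separately, using $1+\sum_{n<N}(b/2)^n\le3b^N$. In both cases
\begin{equation}\label{remainder}
\Big\|\varphi-\sum_{n<N}\varphi_nP^n\Big\|\le CA^N(1+|u|)^{N+2}|P|^Ne^{M|u|^k}\quad\text{on }\Omega(W,\delta,\e).
\end{equation}

Since $M<\sin(k\e)$, there is $\omega_0\in(\pi/2k-\e,\pi/2k)$ with $c=\cos(k\omega_0)-M>0$. We have
$$\int_0^\infty(1+v^{1/k})^{N+2}e^{-cv}dv\le CA^N\Gamma_N.$$
By \eqref{phin}, the maps $g_n=\LL\varphi_n$ are therefore holomorphic on $W$ and satisfy $\|g_n\|\le CA^n\Gamma_n$. They do not depend on $\omega\in[-\omega_0,\omega_0]$.

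If $|\arg P(x)-\theta|<\omega_0+\e$, the numbers $\omega\in[-\omega_0,\omega_0]$ with $|\arg P(x)+\omega-\theta|<\e$ form a nonempty interval. By Cauchy's theorem they all give the same value $\LL\varphi(x)$, which is holomorphic in $x$. Integrating \eqref{remainder} gives $\|\LL\varphi-g^{[N]}\|\le CA^N\Gamma_N|P|^N$. As $\omega_0+\e>\pi/2k$, the series $\sum g_nP^n$ is summable, with sum $\LL\varphi$. Finally, $\varphi$ and $\sum_{n<N}\varphi_nP^n$ have the same terms of degree less than $N$ at $\p$. Hence $\sum g_nP^n=\hat\LL\hat\varphi$.
\end{proof}

\section{Borel-Laplace summation methods for a germ}\label{sec:methods}

\begin{defi}\label{def:borel}
Let $X$ be admissible, let $\hat f=\sum f_nP^n$ with $f_n\in\OO_b(U,E)$, and let $\p$ be $(U,R_0)$-good. We say that $\hat f$ is \emph{$k$-$X$-Borel summable at $\p$ in direction $\theta$} if there is a holomorphic map $\varphi$ on some $\Omega(W,\delta,\e)$, with $W$ centered at $\p$, such that:
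\begin{enumerate}
\item $\varphi(\cdot,u)$ has Taylor series $\hat\B_X\hat f(\cdot,u)$ at $\p$, for every $u\in\Lambda$;
\item $\|\varphi(x,u)\|\le Ce^{M|u|^k}$ for some $M<\sin(k\e)$.
\end{enumerate}
Its \emph{Borel sum} is then $\LL\varphi$. We say that $\hat f$ is \emph{$k$-$X$-Borel summable in direction $\theta$} if this holds at generic points of $Z$.
\end{defi}

\begin{nota}
If $X(\p)=0$, the restriction on $M$ can be dropped. Indeed, for $c>1$ and $x$ near $\p$ we have $\B_Xg(c^Xx,u/c)=\B_Xg(x,u)$. So $\varphi(c^Xx,u/c)$ again satisfies (1), and it is bounded by $Ce^{Mc^{-k}|u|^k}$. This applies at the origin in case (1) of Proposition \ref{exist}, and at generic points in case (2). In the latter case write $\hat f_\p=\sum c_j(x')z^j$ in the local coordinates with $P=z^\mu$. Then
$$\hat\B_X\hat f(x,u)=\sum_{j\ge0}\frac{c_j(x')}{\Gamma(1+j/\mu k)}\,(u^{1/\mu}z)^j$$
is a classical Borel transform on the curves transversal to $Z$.
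\end{nota}

\begin{teor}\label{main}
Let $\hat f\in E[[x]]$ be $P$-asymptotic. The following are equivalent:
\begin{enumerate}
\item $\hat f$ is $P$-$k$-summable in direction $\theta$.
\item For some admissible $X$, $\hat f$ is $k$-$X$-Borel summable in direction $\theta$.
\item For every admissible $X$, $\hat f$ is $k$-$X$-Borel summable in direction $\theta$.
\end{enumerate}
If the origin is stable for $X$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\hat f$ is $k$-$X$-Borel summable at the origin in direction $\theta$.
\end{enumerate}
All these methods give the same sum.
\end{teor}

\begin{proof}
Assume (1), and choose $U$ and a small $\e$ such that \eqref{asym} holds on $\Pi(U,2\e)$. Take $R$ with $M_R<\sin(k\e)$. By Proposition \ref{borel}, $\hat f$ is Borel summable at every $(U,R)$-good point. This gives (3), and also (4) by Proposition \ref{exist}(1). Next, (3) implies (2) by Proposition \ref{exist}(2).

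If $\hat f$ is Borel summable at $\p$, then Proposition \ref{laplace} and \eqref{formalinv} show that $\hat f_\p$ is $P$-$k$-summable in direction $\theta$, with sum $\LL\varphi$. So (4) implies (1), and (2) implies (1) by Theorem \ref{hartogs}. For $\p$ near the origin, the sum of $\hat f$ restricts to a sum of $\hat f_\p$. By uniqueness it equals $\LL\varphi$ near $\p$.
\end{proof}

In (2) and (3), the sum on a whole set $\Pi(U,\e)$ is recovered from the Borel sums by Hermite's formula and \eqref{cauchy}.

We now specialize to weights. Let $\lambda\in\C^d$ with all $\re\lambda_j\ge0$, and write $u^\lambda x=(u^{\lambda_1}x_1,\dots,u^{\lambda_d}x_d)$. For any $\hat f=\sum a_\beta x^\beta\in E[[x]]$ put
$$\hat\B_\lambda\hat f=\sum_{\beta\in\N^d}\frac{a_\beta\,\xi^\beta}{\Gamma(1+\langle\lambda,\beta\rangle/k)},\qquad\langle\lambda,\beta\rangle=\sum\lambda_j\beta_j.$$
Let $J=\{j:\re\lambda_j>0\}$, and put
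$$|\xi|_\lambda=\sum_{j\in J}|\xi_j|^{k/\re\lambda_j},\qquad\mathcal D_r=\{\xi\in\C^d:|\xi_j|<r\text{ for }j\notin J\}.$$
If $\sum\lambda_jx_j\d_{x_j}P=P$, then $P$ is a polynomial in the $x_j$ with $j\in J$, so it is holomorphic on $\mathcal D_r$ for small $r$. In this case, for $G\subset\C$, we say that $\hat\B_\lambda\hat f$ \emph{has exponential growth over $G$} if it converges and the following holds. For some $r,M>0$, there is a holomorphic map $\psi$ on $\mathcal D_r\cap P^{-1}(G)$ that agrees with $\hat\B_\lambda\hat f$ near the origin and satisfies $\|\psi(\xi)\|\le Ce^{M|\xi|_\lambda}$.

\begin{coro}\label{weights}
Suppose that $\sum\lambda_jx_j\d_{x_j}P=P$ and all $\re\lambda_j\ge0$. For an arbitrary $\hat f\in E[[x]]$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\hat f$ is $P$-$k$-summable in direction $\theta$.
\item[(b)] $\hat\B_\lambda\hat f$ has exponential growth over some $D_\delta\cup S(\theta,2\e)$.
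\item[(c)] $\hat f$ is $1/k$-Gevrey in $P$, and $\hat\B_\lambda\hat f$ has exponential growth over some $S(\theta,2\e)$.
\end{enumerate}
The sum is $\int_0^{e^{i\omega}\infty}\psi(u^\lambda x)e^{-u^k}du^k$.
\end{coro}

\begin{proof}
The origin is stable for $X=\sum\lambda_jx_j\d_{x_j}$, and $u^Xx=u^\lambda x$. Suppose that $\hat f$ is Gevrey. By Hankel's formula, $\hat\B_X\hat f(x,u)=(\hat\B_\lambda\hat f)(u^\lambda x)$ at the origin. Let $\varphi$ be given by Proposition \ref{borel} for $\p=0$ and $W=D_r^d$. For $c\ge1$, the map $(x,u)\mapsto(c^{-\lambda}x,cu)$ sends the connected domain of $\varphi$ into itself. It leaves $\varphi$ invariant, as the Taylor series show. So we may define
$$\psi(\xi)=\varphi(c^{-\lambda}\xi,c),\quad\text{for any }c\ge1\text{ with }c^{-\lambda}\xi\in W.$$
Here $cP(c^{-\lambda}\xi)=P(\xi)$. For $\xi\in\mathcal D_r$ we can take $c^k=1+K|\xi|_\lambda$, with a large constant $K$. Hence $\hat\B_\lambda\hat f$ has exponential growth over $D_\delta$, and over $D_\delta\cup S(\theta,2\e)$ if (a) holds. Thus (a) implies (c).

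Under (c), the extensions over $D_\delta$ and over $S(\theta,2\e)$ agree on their common domain if $r$ is small. Indeed, the path $c\mapsto c^{-\lambda}\xi$, $c\ge1$, stays in that domain and enters $D_r^d$. So (c) implies (b).

Assume (b) and put $\varphi(x,u)=\psi(u^\lambda x)$. On $\Lambda$ we have $|u^{\lambda_j}|\le C|u|^{\re\lambda_j}$, hence $|u^\lambda x|_\lambda\le C|u|^k|x|_\lambda$. So Proposition \ref{laplace} applies if $W$ is small. By Euler's integral $\hat\LL\hat\varphi=\hat f$, which gives (a).
\end{proof}

For $P=x_1^px_2^q$ and $\lambda=(s/p,(1-s)/q)$ with $0<s<1$, the equivalence of (a) and (c) is \cite[Thm.~4.1]{CM}. The remaining results of this section show that the hypotheses above are needed.

\begin{eje}
The Gevrey condition cannot be removed from (c). Let $P=x_1x_2$, $k=1$, $\theta=0$ and $\lambda=(s,1-s)$ with $0<s<1$. Define $\hat f$ by
$$\hat\B_\lambda\hat f=\sum_{n\ge0}\xi_1^n\,(n!)^{-s(1+\xi_1\xi_2)}.$$
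This function is holomorphic for $\re(\xi_1\xi_2)>-1$, and bounded by $Ce^{M|\xi_1|^{1/s}}$ for $\re(\xi_1\xi_2)\ge0$. The coefficient of $x_1^{2n}x_2^n$ in $\hat f$ has modulus
$$\frac{\Gamma(1+sn+n)}{n!^{\,1+s}}\,(s\log n!)^n\ge c^n\,n!\,(\log n)^n,\qquad n\ge2,$$
for some $c>0$. For a $1$-Gevrey series in $x_1x_2$ it would be at most $CA^nn!$. So $\hat f$ is not summable.
\end{eje}

Next let $X$ be any holomorphic field with $X(0)=0$ and $X(P)=P$, and let $X_0$ be the matrix of its linear part. The Taylor coefficients at the origin of $x\mapsto u^Xx$ are finite combinations of terms $u^a(\log u)^j$, where $a$ is a sum of eigenvalues of $X_0$. Hankel's integral turns such a term into $\d_a^j\big(u^a/\Gamma(1+a/k)\big)$. Thus $\hat\B_X$ is defined at the origin coefficient by coefficient, and Definition \ref{def:borel} makes sense at $\p=0$ without further assumptions on $X$.

\begin{prop}\label{necessary}
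For such a field $X$, suppose that the coordinate functions are $k$-$X$-Borel summable at the origin in every direction and are their own Borel sums. Then the origin is stable.
\end{prop}

\begin{proof}
Apply the hypothesis to the identity map of $\C^d$. Finitely many of the sectors $S(\theta,2\e)$ cover $\C^*$. The corresponding maps glue, since their domains have connected intersections. We obtain $\varphi$ holomorphic on $W\times\Lambda$, with $\|\varphi\|\le Ce^{M|u|^k}$ and $M<1$. The maps
$$G_c(x)=\int_0^\infty\varphi(x,cu)e^{-u^k}du^k,\qquad0<c\le1,$$
are uniformly bounded on $W$, and $G_1$ is the identity.

The Jacobian matrix of $\varphi(\cdot,u)$ at $0$ is $u^{X_0}B$, where $B=(1/\Gamma)(I+X_0/k)$. Since $G_1$ is the identity, $B$ is injective. By Cauchy's inequalities $u^{X_0}$ is then bounded as $u\to0^+$. So the eigenvalues of $X_0$, and with them all the exponents $a$, have non-negative real part. Euler's integral now shows that $G_c$ and $x\mapsto c^Xx$ have the same Taylor series at $0$.

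By Schwarz's lemma $\|G_c(x)\|\le C\|x\|$, uniformly in $c$. By the identity theorem, $c\,\d_cG_c=X\circ G_c$ on a neighborhood of $0$ independent of $c$. There $G_c$ is the flow of $X$, and the last inequality proves stability.
\end{proof}

Together with Theorem \ref{main}, this shows that the weight $(s,1-s)$, $s\in\C$, yields summability in $x_1^px_2^q$ exactly when $0\le\re s\le1$.

Finally we determine the germs for which a weighted transform can work. Conditions such as (b) are invariant under the dilations $\xi\mapsto c^\lambda\xi$, and this is all we use.

\begin{prop}\label{nogo}
Let $\lambda\in\R_{\ge0}^d$. Suppose there is a set $\mathcal E\subset\C\{\xi\}$, invariant under the substitutions $\xi\mapsto c^\lambda\xi$ for $c>0$, such that $\hat f\in\C[[x]]$ is $P$-$k$-summable in direction $\theta$ if and only if $\hat\B_\lambda\hat f\in\mathcal E$. Then $P$ is a unit times a germ $P_0$ with $P_0(c^\lambda x)=c^\nu P_0(x)$, for some $\nu>0$.
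\end{prop}

\begin{proof}
The series $\hat e(t)=\sum\Gamma_n(-e^{-i\theta}t)^n$ is divergent and $k$-summable in direction $\theta$. So $\hat e(P)$ is $P$-$k$-summable in direction $\theta$. We also note that $\hat e(g)$ diverges for every nonzero $g\in\tau\C\{\tau\}$, because $g$ is a power of a local coordinate.

Since $\hat\B_\lambda$ commutes with dilations, $\hat e(P(c^\lambda x))$ is summable too, hence $P$-asymptotic. It therefore converges on every analytic arc $x(\tau)$ in $Z$ with $x(0)=0$. This forces $P(c^\lambda x(\tau))\equiv0$. Let $X=\sum\lambda_jx_j\d_{x_j}$, and let $P_{\rm red}$ be a reduced equation of $Z$. Differentiating $P_{\rm red}(c^\lambda x(\tau))\equiv0$ at $c=1$, we see that $X(P_{\rm red})$ vanishes on all these arcs. By the curve selection lemma it vanishes on $Z$. So each irreducible factor $P_i$ of $P$ divides $X(P_i)$, and $X(P)=hP$ with $h$ holomorphic.

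Let $\nu$ be the least degree $\langle\lambda,\beta\rangle$ of a monomial of $P$, and let $P_0$ be the part of $P$ of this degree. Suppose $\nu=0$. Then $P$ does not vanish identically on the subspace $\{x_j=0,\ j\in J\}$. On that subspace $\hat\B_\lambda$ acts as the identity, so $\hat\B_\lambda(\hat e(P))$ diverges, a contradiction. Hence $\nu>0$.

Comparing the parts of degree $\nu$ in $X(P)=hP$ shows that the part of degree $0$ of $h$ is the constant $\nu$. So $h(c^\lambda x)-\nu=O(c^a)$ as $c\to0$, for some $a>0$. The function $c^{-\nu}P(c^\lambda x)$ has logarithmic derivative $(h(c^\lambda x)-\nu)/c$ in $c$, and it tends to $P_0(x)$ as $c\to0$. Therefore
$$P(x)=P_0(x)\exp\int_0^1\big(h(c^\lambda x)-\nu\big)\frac{dc}c.\qedhere$$
\end{proof}

For instance, no holomorphic field $X=b_1\d_{x_1}+b_2\d_{x_2}$ satisfies $X(P)=P$ when $P=x_1^5+x_2^5+x_1^2x_2^2$. With $c_j=\d_{x_j}b_j(0)$, the three monomials of $P$ would give $5c_1=5c_2=2c_1+2c_2=1$. So for this germ the hypothesis of Proposition \ref{nogo} fails for all weights, in every system of coordinates, and all the fields in Theorem \ref{main} have poles.

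\section{Application to a family of partial differential equations}\label{sec:pde}

In this section $k$ is a positive integer and $X(P)=P$. We consider
\begin{equation}\label{pde}
P^k\,X(\yy)=F(x,\yy),
\end{equation}
where $F$ is a $\C^l$-valued holomorphic map near the origin of $\C^d\times\C^l$, $F(0,0)=0$, and $A_0=\d_\yy F(0,0)$ is invertible. The Gevrey character of formal solutions of equations of this kind is studied in \cite{CH}. We only need the following simpler fact.

\begin{prop}\label{formal}
If $X$ is holomorphic, then \eqref{pde} has a unique formal solution $\hat\yy$ with $\hat\yy(0)=0$, and it is $P$-asymptotic.
\end{prop}

\begin{proof}
We solve $t^k(X+t\d_t)\YY=F(x,\YY)$ with $\YY=\sum\yy_n(x)t^n$, and then set $t=P$. The implicit function theorem gives $\yy_0$. For $n\ge1$, the equation expresses $\d_\yy F(x,\yy_0)\yy_n$ as a polynomial in $\yy_1,\dots,\yy_{n-1}$ and the first derivatives of $\yy_0,\dots,\yy_{n-1}$. Its coefficients are holomorphic on a fixed polydisc, hence so are all the $\yy_n$.

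The difference $\mathbf d$ of two formal solutions satisfies $P^kX(\mathbf d)=B\mathbf d$, with $B$ an invertible formal matrix. Since $X$ preserves the ideals $(P^n)$, induction shows that every $P^n$ divides $\mathbf d$. So $\mathbf d=0$.
\end{proof}

We use the Ramis-Sibuya theorem in the following form (see \cite{Balser,CDMS}). Let bounded holomorphic maps with values in a Banach space be given on finitely many sectors covering a punctured disc. If their differences are $O(e^{-c|z|^{-k'}})$ on the overlaps, with $c>0$, then they have a common asymptotic expansion of Gevrey order $1/k'$ on proper subsectors.

\begin{teor}\label{pdethm}
Let $X$ be admissible, and let $\hat\yy$ be a $P$-asymptotic solution of \eqref{pde} with $\hat\yy(0)=0$. Suppose that no eigenvalue of $A_0$ has argument $k\theta$ modulo $2\pi$. Then $\hat\yy$ is $P$-$k$-summable, and hence $k$-$X$-Borel summable, in direction $\theta$.
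\end{teor}

\begin{proof}
By Theorems \ref{hartogs} and \ref{main} it suffices to show that $\hat\yy_\p$ is summable at generic points $\p$.

\emph{Step 1. Choice of constants.} Choose finitely many directions $\theta_1=\theta,\theta_2,\dots$ that satisfy the hypothesis, such that the arcs $|\arg t-\theta_j|<\pi/2k$ cover the circle. Take $0<\e<\pi/2k$ such that, modulo $2\pi$, the arguments of the eigenvalues are at distance greater than $k\e$ from all the $k\theta_j$. For $b>0$, the set
$$H_j(b)=\bigcup_{|\theta'-\theta_j|<\e}\{\sigma\in\C:\re(\sigma e^{ik\theta'})>b\}$$
is preserved by the translations in the convex cone $\mathcal C_j=\{|\arg\sigma+k\theta_j|\le\pi/2-k\e\}$. For each eigenvalue $a$ of $A_0$ there is $e^{i\omega}\in\mathcal C_j$ with $\re(ae^{i\omega})<0$. For $g$ with values in the corresponding generalized eigenspace put
$$\mathcal K_jg(\sigma)=-\int_0^{e^{i\omega}\infty}e^{\tau A_0}g(\sigma+\tau)\,d\tau.$$
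This defines a right inverse $\mathcal K_j$ of $\d_\sigma+A_0$ on $\OO_b(H_j(b),\C^l)$. Its norm is at most some $K\ge\|A_0^{-1}\|$, independent of $b$ and $j$.

Write $F=A_0\yy+G$. Choose $r$ and $U$ such that $\|\d_\yy G\|\le1/2K$ and $\|G(x,0)\|\le r/2K$ for $x\in U$ and $\|\yy\|\le r$. Put $\kappa=\frac12\sin(k\e/2)$ and take $R$ with $R^{-k}\le\kappa$. Let $\p$ be a $(U,R)$-good smooth point of $Z$ near the origin.

\emph{Step 2. Solutions on sectors.} Let $\Pi_j$ be the set of $x\in W$ with $P(x)\neq0$ and $|\arg P(x)-\theta_j|<\pi/2k+\e/2$. For $x\in\Pi_j$ put $\sigma_x=1/(kP(x)^k)$, and relate $\sigma$ and $u$ by $\sigma=\sigma_xu^{-k}$, with $u=1$ at $\sigma_x$. There is $\theta'$ with $|\theta'-\theta_j|<\e$ and $\re(\sigma_xe^{ik\theta'})>2\kappa|\sigma_x|$. So $H_j(R^{-k}|\sigma_x|)$ contains the disc of center $\sigma_x$ and radius $\kappa|\sigma_x|$. Moreover, on $H_j(R^{-k}|\sigma_x|)$ we have $|u|<R$ and $|\arg u|<2\pi/k$, so $u^Xx\in U$.

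Hence $\YY\mapsto-\mathcal K_jG(u^Xx,\YY)$ is a contraction of the closed ball of radius $r$. Its fixed point $\YY_j(x,\sigma)$ satisfies
\begin{equation}\label{ode}
-\d_\sigma\YY_j=F(u^Xx,\YY_j).
\end{equation}
It is holomorphic in $(x,\sigma)$, being the uniform limit of the iterates of $0$. The value of these iterates at $\sigma$ involves only the curve $\sigma\mapsto u^Xx$ on $\sigma+\mathcal C_j$. This curve is unchanged if $x$ is replaced by $c^Xx$ with $c$ near $1$. So $\yy_j(x)=\YY_j(x,\sigma_x)$ satisfies $\yy_j(c^Xx)=\YY_j(x,c^{-k}\sigma_x)$. Differentiating at $c=1$ shows that $\yy_j$ solves \eqref{pde} on $\Pi_j$. Also $\|\yy_j\|\le r$.

\emph{Step 3. The differences are exponentially small.} Let $x\in\Pi_i\cap\Pi_j$, and consider $\mathbf d=\YY_i(x,\cdot)-\YY_j(x,\cdot)$ on the disc $|\sigma-\sigma_x|<\kappa|\sigma_x|$. By \eqref{ode}, $-\mathbf d'=(A_0+B)\mathbf d$ with $\|B\|\le1/2K$. Hence $\|\mathbf d\|\le2K\|\mathbf d'\|$ at each point. By Cauchy's inequality, reducing the radius of the disc by $2eK$ divides the supremum of $\|\mathbf d\|$ by at least $e$. Iterating, we get
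$$\|\yy_i(x)-\yy_j(x)\|\le2er\exp\big(-\kappa|\sigma_x|/2eK\big)=Ce^{-c|P(x)|^{-k}}.$$

\emph{Step 4. Conclusion.} Take local coordinates $(x',z)$ at $\p$ with $P=z^\mu$. Near $\p$, each $\Pi_j$ is the product of a polydisc in $x'$ and a union of $\mu$ sectors in $z$. Together these sectors cover a punctured disc. By the Ramis-Sibuya theorem the $\yy_j$ have a common expansion $\hat{\mathbf w}=\sum c_n(x')z^n$ of Gevrey order $1/\mu k$. Grouping its terms in blocks of length $\mu$, we see that $\hat{\mathbf w}$ is $P$-$k$-summable in direction $\theta$, with sum $\yy_1$. It solves \eqref{pde} formally at $\p$, and $\|\hat{\mathbf w}(\p)\|\le r$.

The series $\hat\yy_\p$ is also a formal solution. Indeed, write $X=L/h$ with $L$ and $h$ holomorphic. The $P$-asymptotic series $P^kL(\hat\yy)-hF(x,\hat\yy)$ is zero at the origin, hence at $\p$. For $\p$ near the origin, $\|\hat\yy_\p(\p)\|\le r$. The constant terms of $\hat\yy_\p$ and $\hat{\mathbf w}$ are then equal, since $F(\p,\cdot)$ has only one zero of norm at most $r$. The uniqueness argument of Proposition \ref{formal}, applied at $\p$, gives $\hat\yy_\p=\hat{\mathbf w}$.
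\end{proof}

For $P=x_1^px_2^q$ and $X=\frac spx_1\d_{x_1}+\frac{1-s}qx_2\d_{x_2}$, this extends \cite[Thm.~5.2]{CM} to $0\le\re s\le1$. The range cannot be enlarged.

\begin{eje}
With this $P$ and $X$, the equation $PX(y)=y-x_1/(1-x_1)$ has the formal solution
$$\hat y=\sum_{n\ge0}y_n(x_1)P^n,\qquad y_n=\sum_{j\ge1}\frac{js}p\Big(\frac{js}p+1\Big)\cdots\Big(\frac{js}p+n-1\Big)x_1^j.$$
Suppose that $\hat y$ is $1$-summable in $P$ in some direction. No monomial of $y_n$ is divisible by $P$. So, by \cite{CDMS} (see also \cite[Sec.~2]{CM}), $\sum y_nt^n$ is $1$-summable in that direction with coefficients in some $\OO_b(D_r,\C)$. Its Borel transform is
$$\sum_{n\ge0}y_n(x_1)\frac{\tau^n}{n!}=\frac{x_1}{(1-\tau)^{s/p}-x_1}.$$
If $\re s<0$, the pole $x_1=(1-\tau)^{s/p}$ tends to $0$ as $\tau\to\infty$, a contradiction. The case $\re s>1$ is symmetric.
\end{eje}

\section{Further developments}\label{sec:further}

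Proposition \ref{necessary} shows that our hypothesis on $X$ is necessary for summation at the origin along a holomorphic field vanishing there. We have not classified the admissible meromorphic fields. We have also not treated multisummability with respect to several germs, which is proposed for monomials in \cite[Sec.~6]{CM}. Theorem \ref{hartogs} suggests studying it at the generic points of the union of the zero sets, where it becomes a problem in one variable with parameters.

\end{document}
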